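\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\bar C_t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Morava $E$-theory is locally the $E$-theory of centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

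\begin{abstract}
Barthel and Stapleton identify, after base change, the height $n$ Morava $E$-theory of a good finite group with the height $t$ theory of its centralizers. We determine exactly how far this extends among spaces with finitely generated mod $p$ cohomology: it holds, in completed form, if and only if $K$-theory detects the elements of order $p$. We also obtain a character isomorphism at every prime of the $E$-cohomology ring, including the primes that free loops do not see. As an application, centralizers of abelian $p$-toral subgroups in good compact Lie groups and good $p$-compact groups are good.
\end{abstract}
\maketitle

\section{Introduction and outline}

Transchromatic character theory trades chromatic height for free loops. Building on \cite{HKR,St}, Barthel and Stapleton \cite{BS} construct a ring spectrum $\bC$ that is an algebra over both $E_n$ and $E_t$. They prove that
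\[
\bC^*\otimes_{E_n^*}E_n^*(BG)\cong \bC^*\otimes_{E_t^*}E_t^*(\cL^{n-t}BG)\tag{$*$}
\]
when $G$ is a good finite group, meaning one whose Morava $E$-theories are even and free. They deduce that goodness passes to centralizers of abelian $p$-subgroups.

Lurie \cite{Ell} has since proved a character isomorphism for all $\pi$-finite spaces, which was refined by Ben-Moshe \cite{BM} and Ragimov \cite{Ra}. Together with Lemma \ref{flat} below it removes goodness from $(*)$, so we claim nothing new for finite groups. The theory of \cite{HKR} has also been extended to fusion systems \cite{RSS}, and to orbispaces and infinite discrete groups \cite{LPS}. None of these results allows a torus, and $(*)$ is false as it stands for the circle.

We consider all connected spaces $X$ for which $H^*(X;\F_p)$ is a finitely generated algebra, and call them \emph{Noetherian}. Such a space is \emph{admissible} if every essential map $B\Z/p\to X$ is nonzero on reduced $p$-adic $K^0$. Classifying spaces of compact Lie groups and of $p$-compact groups are admissible. Mapping spaces are always formed after $p$-profinite completion.

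Let $\Lambda_k=(\Z/p^k)^{n-t}$ and $\cL^{n-t}X=\colim_k X^{B\Lambda_k}$. A component $Y$ of $\cL^{n-t}X$ determines a map $E_n^0(X)\to E_n^0(B\Lambda_k)\to\bC^0$. Let $J_Y\subset\bC^0\otimes_{E_n^0}E_n^0(X)$ be the kernel of its linear extension.

\begin{thmA}
Let $X$ be Noetherian and let $1\le t<n$.
\begin{enumerate}
\item If $X$ is admissible, the ideals $J_Y$ are pairwise comaximal, and the character map induces isomorphisms
\[
\big(\bC^*\otimes_{E_n^*}E_n^*(X)\big)^\wedge_{J_Y}\cong\bC^*\,\widehat\otimes_{E_t^*}\,E_t^*(Y).
\]
The right side is completed at the augmentation ideal of $E_t^0(Y)$.
\item If moreover $K(n)^*(X)$ is finite dimensional, then $\cL^{n-t}X$ has finitely many components and
\[
\bC^*\otimes_{E_n^*}E_n^*(X)\cong\bC^*\otimes_{E_t^*}E_t^*(\cL^{n-t}X).
\]
\item If $X$ is not admissible, then (1) fails: two different components have the same ideal $J_Y$.
\end{enumerate}
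\end{thmA}

Thus one test at height one decides the matter for every pair of heights. In general the ideals $J_Y$ account only for the torsion points of $\Spec E_n^0(X)$, and we derive Theorem A from a description of all points. Call a group \emph{toral} if it is the product of a finite abelian $p$-group and a \emph{torus} $(\Z/p^\infty)^r$. For toral $A$, call $f\colon BA\to X$ a \emph{monomorphism} if it is essential on every subgroup of order $p$. The component $X^{BA}_f$ of the mapping space plays the role of the centralizer.

\begin{thmB}
Let $X$ be admissible and let $\mathfrak p$ be any prime of $E_n^0(X)$. Up to isomorphism there is a unique triple consisting of a toral group $A$, a monomorphism $f\colon BA\to X$, and a prime $\mathfrak q\subset E_n^0(BA)$ over $\mathfrak p$ that contains the Euler class of no nontrivial character. Put $Y=X^{BA}_f$ and $D=(E_n^{BA})_{\mathfrak q}$. Then $Y$ is admissible, evaluation $BA\times Y\to X$ induces a faithfully flat map $E_n^0(X)_{\mathfrak p}\to D^0(Y)$, and
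\[
D^0(Y)\otimes_{E_n^0(X)}E_n^*(X)\cong D^*(Y).
\]
\end{thmB}

The models for Theorem B are Segal's localization theorem for representation rings \cite{Se} and Quillen's stratification \cite{Qu}. For finite groups the corresponding description of the spectrum is due to Greenlees and Strickland \cite{GS}.

The usual reduction to abelian groups requires a faithful representation, and we argue differently. A point of $\Spec E_n^0(X)$ away from the origin specializes, through connective $E$-theory, to a nonzero point of $\Spec H^*(X;\F_p)$. There the theory of Lannes, Dwyer--Wilkerson and Henn shows that the centralizer of an element of order $p$ is an \'etale neighborhood (Sections \ref{s:lannes} and \ref{s:special}). To repeat this step we enlarge the center to a torus and translate the point (Sections \ref{s:twist} and \ref{s:points}). A Smith inequality for local cohomology shows that the centralizers stabilize (Section \ref{s:smith}).

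Theorem A is proved in Section \ref{s:char}. The last section gives examples and shows that evenness of Morava $K$-theory passes to centralizers, with no loss of height for tori. Spaces that are not Noetherian are not treated, so our results complement Lurie's theorem and do not contain it.

\section{Profinite spaces and Lannes' functor}\label{s:lannes}

\subsection{Recollections}
Write $H^*$ and $C^*$ for mod $p$ cohomology and cochains, and $K=E_1$ for $p$-adic $K$-theory. A \emph{space} is a $p$-profinite space \cite{Mo,DAG}. This is a pro-object $X=\{X_i\}$ of spaces with finitely many components and finitely many nonzero homotopy groups, all finite $p$-groups. Equivalences are detected by $H^*X=\colim H^*X_i$. Mapping spaces, components, fibers and homotopy orbits are formed levelwise, and the theorems of Serre and Eilenberg--Moore pass to the colimit.

If $H^*X$ has finite type, then $\lim_i(\Sigma^\infty_+X_i)^\wedge_p$ is a connective module over the $p$-complete sphere with finitely many cells in each dimension. Module maps out of it define the generalized cohomology of $X$. For the completion of an ordinary space and a $p$-complete theory, this is the usual cohomology. The K\"unneth, Gysin and homotopy orbit formulas persist, since they can be checked mod $p$. An element of $\widetilde K^0(X)$ is a map to the completion of $BU$, so it has Chern classes.

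A map $Z\to X$ is \emph{finite} if $H^*Z$ is a finitely generated $H^*X$-module. For toral $A$ we have $X^{BA}=\lim_kX^{BA[p^k]}$, and the group $BA$ acts on each component. For $S\subset A$, coinduction gives
\begin{equation}\label{coind}
X^{BA}\simeq\Map_{BS}(BA,X^{BS}).
\end{equation}
We write $\tilde f\colon BA\to X^{BS}_{f|S}$ for the equivariant map corresponding to $f$, and call it the \emph{canonical lift}. It is adjoint to $BS\times BA\to BA\to X$.

The letters $V,W$ denote elementary abelian groups and $P$ denotes a group of order $p$. We regard the even part $R^\ev$ of a graded ring as an ungraded ring. A \emph{point} of $R$ is a map from $R^\ev$ to an algebraically closed field $\kappa$. The points of $H^*BV$ form the vector space $V\otimes\kappa$. We use the following known results.

\begin{theorem}\label{known}
Let $R$ be a connected, finitely generated unstable algebra.
\begin{enumerate}
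\item \cite{La,Mo} For every space, $H^*(X^{BV})=\mathrm T_VH^*X$, where $\mathrm T_V$ is Lannes' functor. In particular, $[BV,X]$ is the set of unstable algebra maps $H^*X\to H^*BV$.
\item \cite{DW} If $X$ is Noetherian, it is equivalent to the null component of $X^{BV}$.
\item \cite{Qu,Re,BZ} Every point of $R$ comes from a finite map $f\colon R\to H^*BV$ and a vector $v\in V\otimes\kappa$ that lies in the span of no proper subgroup. The triple $(V,f,v)$ is unique up to unique isomorphism.
\item \cite[\S1]{He} For finite $f$, the functor $\mathrm T_V(-;f)$ is exact and preserves the category of unstable $R$-modules that are finitely generated over $R$. Each such module embeds in one that has a finite filtration by suspensions of modules $H^*BW$, with $R\to H^*BW$ finite.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{mono}
Let $X$ be Noetherian and $A$ toral.
\begin{enumerate}
\item For $P\subset A$, the map $X^{B(A/P)}\to X^{BA}$ is an equivalence onto the components that are null on $BP$. Hence a surjection of finite groups induces an inclusion of components, and for finite $A$ every map $BA\to X$ factors through a monomorphism from a quotient.
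\item A map $BA\to X$ is finite if and only if it is a monomorphism. In that case the rank of $A[p]$ is at most the Krull dimension of $H^*X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{coind} and Theorem \ref{known}(2). For (2), apply Theorem \ref{known}(3) to the unstable algebra $H^*BA/(\widetilde H^*X)$. It is infinite dimensional exactly when some $P\subset A$ kills $\widetilde H^*X$, that is, when $BP\to X$ is null.
\end{proof}

\subsection{Centralizers as \'etale neighborhoods}
For a point $x$ of a Noetherian graded ring $R$ and an $R$-module $M$, let $M_x$ be the base change of $M$ to the strict henselization of $R^\ev$ at $x$. If $R\to R'$ is finite and $M$ is an $R'$-module, then $M_x=\prod_{y\mapsto x}M_y$. We call $R\to R'$ \emph{\'etale at $y$} if $R_x\to R'_y$ is bijective. Equivalently, near $y$ the map of even parts is \'etale and the odd part is obtained by base change. This is an open condition on $y$.

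\begin{proposition}\label{modp}
Let $X$ be Noetherian, let $x=(V,f,v)$ be a point of $H^*X$, and let $P\subset V$. Put $Y=X^{BP}_{f|P}$. Then $H^*X\to H^*Y$ is \'etale at $y=(V,\tilde f,v)$.
\end{proposition}
\begin{proof}
We show that $M_x\to\mathrm T_P(M;f|P)_y$ is bijective for every $M$ as in Theorem \ref{known}(4). Both sides are exact in $M$, so it suffices to treat $M=H^*BW$ for a monomorphism $g\colon BW\to X$. Indeed, injectivity then follows for all $M$ by embedding, and surjectivity follows from injectivity for the cokernel.

For this $M$, the source is the product of the $M_w$ over all $w\in W\otimes\kappa$ mapping to $x$. The target is the product of the $M_w$ over pairs $(\iota,w)$, where $\iota\colon P\to W$ satisfies $g\iota\simeq f|P$ and the associated lift $\tilde g_\iota\colon BW\to Y$ sends $w$ to $y$. We must show that each $w$ over $x$ admits exactly one $\iota$.

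By Theorem \ref{known}(3), $w=j(v)$ for a unique $j\colon V\to W$ with $gj\simeq f$. Likewise $\tilde g_\iota(w)=y$ if and only if $\tilde g_\iota j\simeq\tilde f$. This says that the homomorphisms $\iota+j$ and $j|P+j$ from $P\times V$ to $W$ become homotopic after composing with $g$. That holds for $\iota=j|P$. Conversely, if it holds, then restriction to the antidiagonal copy of $P$ shows that $g\circ(\iota-j|P)$ is null, so $\iota=j|P$.
\end{proof}

\section{Completion and specialization in $E$-theory}\label{s:special}

\subsection{Finiteness}
Admissibility is used through the following reformulation.

\begin{lemma}\label{chern}
A connected space $X$ of finite type is admissible if and only if $H^*X$ is finite over the subalgebra generated by finitely many Chern classes of elements of $\widetilde K^0(X)$. In particular, a connected space that is finite over an admissible space is admissible.
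\end{lemma}
\begin{proof}
The condition is sufficient because an essential map $BP\to X$ is finite.

Conversely, an element of $\widetilde K^0(BP)$ has the form $\sum_{j=1}^{p-1}m_j(L^j-1)$ with $m_j\in\Z_p$. Its total Chern class is $\prod(1+jx)^{m_j}\in\F_p[[x]]$. If some $m_j$ is nonzero, this is not $1$: remove the common power of $p$ from the $m_j$ and take the logarithmic derivative.

Now let $X$ be admissible. The ideal $J\subset H^*X$ generated by all Chern classes is closed under Steenrod operations, and no essential map $BP\to X$ kills it. Theorem \ref{known}(3) shows that $H^*X/J$ is finite dimensional. Finitely many Chern classes generate $J$, and $H^*X$ is finite over them.
\end{proof}

Let $E=E_n$, with residue field $\Bbbk$, and let $e$ be its connective cover. Thus $e^*=E^0[u]$ with $u\in e^{-2}$, and $e/(p,u_1,\dots,u_{n-1},u)=H\Bbbk$. We have $e^d(X)=E^d(X)$ for $d\le0$, so $E^*(X)=e^*(X)[u^{-1}]$. Call finitely many classes $c_i\in e^{2d_i}(X)$, with $d_i>0$, \emph{parameters} if $H^*(X;\Bbbk)$ is finite over them. Admissible spaces have parameters by Lemma \ref{chern}. Let $\fa\subset E^0(X)$ be the augmentation ideal. The next argument follows Atiyah's treatment of $K$-theory \cite{At}.

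\begin{lemma}\label{noeth}
Let $X$ be admissible, with parameters $c_i$.
\begin{enumerate}
\item The ring $e^*(X)$ is finite over the Noetherian graded ring $e^*[[c]]$. The ring $E^0(X)$ is complete local Noetherian, and $\fa$ is the radical of the ideal $(u^{d_i}c_i)$.
\item Every even class in $H^*X$ has a $p^N$-th power that lifts to $e^*(X)$.
\item Let $F=E/(p,\dots,u_{s-1})$ with $0\le s\le n$, and let $D$ be an even flat $E$-module. Then $(D\wedge_EF)^*(X)\cong\lim_jD^0\otimes_{E^0}F^*(X)/\fa^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ring $e^*[[c]]$ is generated by $u$ and the $c_i$ over its degree zero part $E^0[[u^{d_i}c_i]]$, so it is Noetherian. By Nakayama's lemma in each degree, the $E_2$-page of the Atiyah--Hirzebruch spectral sequence is finite over the ring of permanent cycles $e^*[c]$. The spectral sequence therefore stops at a finite page and converges strongly, and $e^*(X)$ is finite over $e^*[[c]]$. In particular, for given $j$, every element of large degree lies in $(c)^j$. Since $\fa=u\,e^2(X)$, the remaining claims follow.

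(2) The torsion in $H^*(X;\Z_p)$ is bounded, because $H^*(X;E^0)$ is Noetherian. So the Bockstein spectral sequence also stops at a finite page. In both spectral sequences each differential is a derivation whose image is torsion of bounded exponent. A suitable $p^N$-th power survives first one and then the other.

(3) The module $N^*=(\tau_{\ge0}F)^*(X)$ is finite over $e^*(X)$. The map $(\tau_{\ge2j}F)^d(X)\to F^d(X)$ is $u^j\colon N^{d+2j}\to F^d(X)$. The kernels form a pro-zero tower, as the $u$-power torsion of $N^*$ is bounded. The images define the $\fa$-adic topology, as in (1). Hence $\{(\tau_{<2j}F)^d(X)\}$ is pro-isomorphic to $\{F^d(X)/\fa^j\}$. Each term of the first tower depends only on a finite skeleton, so it commutes with flat base change. Now pass to the limit.
\end{proof}

\subsection{Points and translations}\label{transl}
Let $\Omega$ be a complete, algebraically closed nonarchimedean field with valuation ring $\cO$, equipped with a continuous map $E^0\to\cO$. For admissible $X$, let $X(\Omega)$ be the set of continuous $E^0$-algebra maps $E^0(X)\to\cO$. The augmentation gives a point, the \emph{origin}. Every prime of $E^0(X)$ is the kernel of a point for some $\Omega$, since a Noetherian local domain is dominated by a discrete valuation ring.

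A finite map pulls parameters back to parameters. So it is finite on $E$-cohomology, and \emph{it sends only the origin to the origin}. We call it \'etale at an $\Omega$-point if it is so on $E$-cohomology.

Let $\G(\Omega)$ be the maximal ideal of $\cO$ with the formal group law of $E$. For toral $A$ with character group $A^*$, we have $BA(\Omega)=\Hom_{\Z_p}(A^*,\G(\Omega))$. Call such a point \emph{faithful} if it is injective. Equivalently, it comes from no proper subgroup of $A$.

The ring $E^0(BA\times Y)$ is finite free over a power series ring on $E^0(Y)$, so it is faithfully flat over $E^0(Y)$. The module $F^*(BA\times Y)$ is obtained from $F^*(Y)$ by base change. Hence an action of $BA$ on $Y$ gives an action $(a,y)\mapsto a+y$ of $BA(\Omega)$ on $Y(\Omega)$. The action map differs from the projection by the shear automorphism of $BA\times Y$. By flat descent, the support of $F^{\mathrm{odd}}(Y)$ and the \'etale locus of a finite equivariant map are invariant under translation.

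\subsection{Specialization}
Suppose that $x\in X(\Omega)$ is not the origin. Choose $\lambda\in\Omega$ with $|\lambda|=\max_i|x(u^{d_i}c_i)|^{1/d_i}$, so that $0<|\lambda|<1$. Extend $x$ to $x_\lambda\colon e^\ev(X)\to\Omega$ by $u\mapsto\lambda$. It takes values in $\cO$ by Lemma \ref{noeth}(1). Its reduction $\bar x$ kills $p,u_1,\dots,u_{n-1},u$, but not all the $c_i$.

By Nakayama's lemma the stalk of $H^*(X;\Bbbk)$ at $\bar x$ is nonzero, so $\bar x$ extends to a point of this ring. The extension is unique by Lemma \ref{noeth}(2). We obtain a point $\bar x=(V,f,v)$ of $H^*X$ with $V\ne0$, the \emph{specialization} of $x$. For spaces finite over $X$ we use the same $\lambda$, and specialization is then natural.

\begin{proposition}\label{etale}
In this situation let $P\subset V$ and $Y=X^{BP}_{f|P}$. There is a unique $y\in Y(\Omega)$ over $x$ with specialization $\bar y=(V,\tilde f,v)$, and $Y\to X$ is \'etale at $y$.
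\end{proposition}
\begin{proof}
The map $Y\to X$ is finite by Theorem \ref{known}(4). Let $N$ be the quotient of $e$ by an initial segment of $(p,u_1,\dots,u_{n-1},u)$. We claim that $\theta\colon N^*(X)_{\bar x}\to N^*(Y)_{\bar y}$ is bijective. For $N=H\Bbbk$ this is Proposition \ref{modp}.

Suppose that it holds for $N/a$, where $a$ is the next element of the sequence. Compare the long exact sequences of $N\to N\to N/a$. If $\theta(m)=0$, then $m$ vanishes in the $N/a$-cohomology, so $m=am'$. The element $\theta(m')$ is killed by $a$, so it is a boundary, and therefore equals $\theta(m'')$ for some $m''$ with $am''=0$. Thus $m=a(m'-m'')\in a\ker\theta$, and $\ker\theta=0$ by Nakayama's lemma. The same sequences then show that $\theta$ is onto modulo $a$, hence onto.

So $e^*(X)\to e^*(Y)$ is \'etale at $\bar y$. Since $\cO$ is strictly henselian, $x_\lambda$ has a unique extension $e^\ev(Y)\to\cO$ reducing to $\bar y$. The map is \'etale at this extension by openness. Now invert $u$.
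\end{proof}

\section{Some spaces related to centralizers}\label{s:twist}

Let $S$ be a subgroup of a torus $T$. For a space $Y$ with an action of $BS$, put
\[
Y^\circ=(Y\times BT)/BS,
\]
where the action is antidiagonal. This construction also underlies Stapleton's twisted character maps \cite{Tw}. The group $BT$ acts on $Y^\circ$, and there is a fiber sequence $Y\to Y^\circ\to B(T/S)$. By the Gysin sequence, the cochains of $Y$, mod $p$ or in $E$-theory, are the Koszul complex of those of $Y^\circ$ on the generators of the cohomology of $B(T/S)$. For $A\supset S$ we have $(BA)^\circ=BA^\circ$, where $A^\circ=(A\times T)/S$.

\begin{lemma}\label{twist}
If $Y$ is admissible, then $Y^\circ$ is admissible and $Y\to Y^\circ$ is finite. An equivariant monomorphism $BA\to Y$ induces a monomorphism $BA^\circ\to Y^\circ$.
\end{lemma}
\begin{proof}
The divisible part of $S$ splits off $T$ and cancels in $Y^\circ$, so for the first claim we may assume that $S$ is finite. The $p$-complete group algebra $K[BS]$ is even, and its $\pi_0$ is the ring of $\Z_p$-valued functions on $S^*$. The augmentation is projection to the factor of the trivial character. So for any $BS$-space $Z$ of finite type, $K^0(Z)$ is the sum over $\chi\in S^*$ of the groups of classes $\xi$ that the action pulls back to $\chi\otimes\xi$. The summand of the trivial character is $K^0(Z/BS)$.

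Let $\xi\in K^0(Y)$ have type $\chi$, and extend $\chi$ to a line bundle $L$ on $BT$. Then $\xi\boxtimes L$ descends to $Y^\circ$ and restricts to $\xi$. Hence $K^0(Y^\circ)\to K^0(Y)$ is onto. By Lemma \ref{chern}, the Serre spectral sequence of $Y^\circ\to B(T/S)$ is finite over a ring of Chern classes on $Y^\circ$, so $Y^\circ$ is admissible. The Koszul description shows that $Y\to Y^\circ$ is finite.

Finally, a subgroup of order $p$ in $A^\circ$ either injects into $T/S$ or lies in $A$. In both cases it is essential in $Y^\circ$.
\end{proof}

Let $g\colon BS\to X$ be a map and put $Y=X^{BS}_g$. Let $S_1$ be a toral group containing $S$ with index $p$. As $T$ is divisible, we may write $S_1^\circ=P\times T$. An extension $g_1\colon BS_1\to X$ of $g$ gives a space $Y_1=X^{BS_1}_{g_1}$ and a map $c\colon BP\to BS_1^\circ\to Y^\circ$. Here and below all twists are taken with respect to $S\subset T$. The group $BS_1^\circ$ acts on $Y_1^\circ$.

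\begin{lemma}\label{central}
The adjoint of $BP\times Y_1^\circ\to Y_1^\circ\to Y^\circ$ is an equivalence
\[
Y_1^\circ\simeq(Y^\circ)^{BP}_c
\]
over $Y^\circ$, natural in $X$. The rule $g_1\mapsto c$ is a bijection from homotopy classes extending $g$ to homotopy classes $BP\to Y^\circ$ covering the given map $P\to T/S$.
\end{lemma}
\begin{proof}
The relevant component of $B(T/S)^{BP}$ is $B(T/S)$, which is simply connected. The fiber of $(Y^\circ)^{BP}$ over it is the space of sections of $Y^\circ\to B(T/S)$ along $BP$. The principal $BS$-bundle to which $Y^\circ$ is associated pulls back to $BS_1\to BP$, so this fiber is $\Map_{BS}(BS_1,Y)$. By \eqref{coind} it is the union of the components of $X^{BS_1}$ over $Y$. On fibers, our map is the inclusion of the component $Y_1$.
\end{proof}

\begin{corollary}\label{fincent}
Let $X$ be admissible and $f\colon BA\to X$ a monomorphism with $A$ finite. Then $X^{BA}_f$ is finite over $X$, and hence admissible.
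\end{corollary}
\begin{proof}
Induct along a composition series of $A$. The composite $Y_1\to Y_1^\circ\to Y^\circ$ is finite by the two lemmas and Theorem \ref{known}(4). It factors through $Y$, so $Y_1\to Y$ is finite.
\end{proof}

\section{A short digression on Smith theory}\label{s:smith}

For $p$-compact groups the next result is due to Dwyer and Wilkerson \cite{DW2}. We have no finite complex to which Smith theory could be applied, and use local cohomology instead.

\begin{proposition}\label{stable}
Let $X$ be admissible and $f\colon BA\to X$ a monomorphism with $A$ toral. There is a $k$ such that $X^{BA}_f\to X^{BA'}_{f|A'}$ is an equivalence for every subgroup $A'\supset A[p^k]$. In particular, $X^{BA}_f$ is admissible and finite over $X$.
\end{proposition}
\begin{proof}
First let $A=T=\Z/p^\infty$. Put $S_k=T[p^k]$ and $Y_k=X^{BS_k}_{f|S_k}$. We show that $Y_{k+1}\to Y_k$ is an equivalence for large $k$.

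\smallskip
\emph{Step 1.} Let $g$ generate $S_{k+1}$ and let $v$ have order $p$. Consider a map $B(S_{k+1}\times\langle v\rangle)\to X$ whose restrictions along $g\mapsto g$ and $g\mapsto g+v$ are both homotopic to $f|S_{k+1}$. We claim that for large $k$ every such map is null on $\langle v\rangle$.

If not, a single essential class $\nu\colon B\langle v\rangle\to X$ occurs for infinitely many $k$, since there are only finitely many classes. Put $U=X^{B\langle v\rangle}_\nu$, and take points with $E=K$ and $\Omega=\mathbb C_p$. Consider the pairs $(s,w)\in BT(\Omega)\times U(\Omega)$ such that $s$, $w$ and $v+w$ have the same image in $X(\Omega)$. They are the points of a quotient $R$ of
\[
\Z_p[\mu_p]\otimes K^0(BT)\otimes_{K^0(X)}K^0(U),
\]
which is finite over $\Z_p[\mu_p]\otimes K^0(BT)=\Z_p[\mu_p][[z]]$. Infinitely many $s$ occur, whereas a nonzero power series has finitely many zeros. So $\Z_p[\mu_p][[z]]$ injects into $R$, and by lying over there is a pair with $s=0$. Then $w$ and $v+w$ are both the origin. Hence the finite map $B\langle v\rangle\to U$ sends $v$ to the origin, a contradiction.

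\smallskip
\emph{Step 2.} Take $k$ large, twist with respect to $S_k\subset T$, and let $P\subset S_{k+1}^\circ$ be the antidiagonal. Put
\[
Z=Y_k^\circ,\qquad Z'=Y_{k+1}^\circ\simeq Z^{BP}_c,\qquad Z''=Z'/BP=(Y_{k+1}\times BT)/BS_{k+1}.
\]
The generator $x\in H^2B(T/S_k)$ is nonzero on $P$. So $P\otimes\kappa$ embeds as a line $\ell$ among the points of $H^*Z$, and as a line $\ell'$ among those of $H^*Z'$.

We claim that $\ell'$ is the whole preimage of $\ell$. By Theorem \ref{known}(3), a nonzero point of the preimage comes from a lift $c'\colon BP\to Z'$ of $c$. This is a map $B(P\times P)\to Z$ that restricts to $c$ on both factors. Extend it equivariantly to $B(P\times P\times T)$, pass to fibers over $B(T/S_k)$, and project to $X$. The result is a map as in Step 1, with $v$ generating the antidiagonal of $P\times P$. So $\langle v\rangle$ is null in $X$, hence in $Y_k$, which is finite over $X$, and hence in $Z$. By Lemma \ref{mono}, $c'$ is the canonical lift. This proves the claim.

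\smallskip
\emph{Step 3.} Let $\Gamma$ be the stable Koszul complex on generators of the ideal of $\ell$. On modules over any of our cochain algebras, it depends only on the radical of the extended ideal. Put
\[
M=H^*(\Gamma C^*Z),\qquad M'=H^*(\Gamma C^*Z').
\]
By Step 2 and Proposition \ref{modp}, $H^*Z\to H^*Z'$ is bijective on stalks at all nonzero points of $\ell$. The local cohomology spectral sequence gives $M[x^{-1}]\cong M'[x^{-1}]$.

Next, $x$ acts injectively on $M'$. The line $\ell'$ is also the zero set of $\widetilde H^*Z''$, because a map $BV\to Z'$ that is null in $Z''$ factors through $BP$. Moreover, $Z'$ is the pullback of $Z''$ along $B(T/S_k)\to B(T/S_{k+1})$. So $\Gamma C^*Z'$ is obtained by base change along
\[
C^*B(T/S_{k+1})\to C^*B(T/S_k).
\]
This map kills the polynomial generator, so it extends to a module map $\F_p\to C^*B(T/S_k)$ that splits the cofiber sequence of $x$. Thus $x$ is split injective.

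\smallskip
\emph{Step 4.} Let $L_k^*$ be the cohomology of the stable Koszul complex of $C^*Y_k$ at its augmentation ideal. Each $L_k^j$ is finite dimensional, and $L_k^j=0$ for large $j$. Since $x$ vanishes on $\ell$ only at zero, the Gysin sequences give
\[
M^j/xM^{j-2}\hookrightarrow L_k^j,\qquad M'^j/xM'^{j-2}\cong L_{k+1}^j.
\]
They also show that $x$ is bijective on $M$ and $M'$ in large degrees, so $M\to M'$ is bijective there. Put $\sigma_k(i)=\sum_{j\ge1}\dim L_k^{i+2j}$. For large $N$,
\[
\sigma_{k+1}(i)=\dim M'^{\,i+2N}/x^NM'^{\,i}\le\dim M^{i+2N}/x^NM^i\le\sigma_k(i).
\]
If equality holds, then $M^i\to M'^i$ is onto, and hence so is $L_k^i\to L_{k+1}^i$.

Fix $i_0$. For $i\ge i_0-2$ the numbers $\sigma_k(i)$ are non-increasing in $k$, and only finitely many $i$ contribute. So for large $k$ they are all constant, and $L_k^i\to L_{k+1}^i$ is bijective for $i\ge i_0$.

Let $Q$ be the fiber of $C^*Y_k\to C^*Y_{k+1}$. Choose Chern classes $c_j\in H^{2d_j}X$ as in Lemma \ref{chern}; every $H^*Y_k$ is finite over them. The ordinary Koszul complex of $Q$ on the $c_j$ has cohomology in degrees $\ge0$. It is unchanged when $Q$ is replaced by its stable Koszul complex, so its cohomology also lies in degrees $\le i_0+\sum2d_j$. Taking $i_0<-\sum2d_j$ shows that it vanishes. Since $H^*Q$ is bounded below, $Q=0$. This settles the case $A=\Z/p^\infty$.

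\smallskip
For general $A$, we treat one factor at a time and find that $X^{BA}_f\simeq X^{BA[p^k]}_f$ for all large $k$. If $A[p^k]\subset A'\subset A[p^l]$, Lemma \ref{mono} gives equivalences of the relevant components
\[
X^{BA'}\simeq(X^{BA[p^k]})^{BA'}\simeq(X^{BA[p^l]})^{BA'}\simeq X^{BA[p^l]}.
\]
For infinite $A'$, pass to the limit.
\end{proof}

\section{The points of Morava $E$-theory}\label{s:points}

Throughout this section $X$ is admissible.

\begin{lemma}\label{step}
Let $g\colon BS\to X$ be a monomorphism with $S$ toral. Put $Y=X^{BS}_g$ and let $y\in Y(\Omega)$. Then either $y=\tilde g(b)$ for some $b\in BS(\Omega)$, or the following holds. There are a group $S_1\supset S$ of index $p$, a monomorphism $g_1$ extending $g$, and a point $y_1$ of $Y_1=X^{BS_1}_{g_1}$ over $y$, such that:
\begin{enumerate}
\item $Y_1\to Y$ is \'etale at $y_1$.
\item Suppose that $A\supset S$, that $f\colon BA\to X$ is a monomorphism extending $g$, and that $\tilde f(a)=y$. Then $S\subset A$ extends to an embedding $S_1\subset A$ with $f|S_1\simeq g_1$, and the canonical lift $BA\to Y_1$ sends $a$ to $y_1$.
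\end{enumerate}
\end{lemma}
\begin{proof}
Embed $S$ in a torus $T$ of rank $r$. The orbit map $BT\to Y^\circ$ is finite by Lemma \ref{twist}. By Noether normalization and Lemma \ref{noeth}(2), there are $\zeta_1,\dots,\zeta_r\in e^*(Y^\circ)$ that restrict to parameters of $BT$. Move them to degree zero by powers of $u$, and pull them back along the action to
\[
E^0(BT\times Y^\circ)=E^0(Y^\circ)[[s_1,\dots,s_r]].
\]
By Lemma \ref{noeth}(1) they reduce to a system of parameters of $\Bbbk[[s_1,\dots,s_r]]$, which is a regular sequence. The quotient by them is therefore nonzero and finite free over $E^0(Y^\circ)$. So there is an $s\in BT(\Omega)$ such that every $\zeta_i$ vanishes at $z=s+y\in Y^\circ(\Omega)$.

Suppose that $z$ is the origin. Projection to $B(T/S)$ shows that $s\in BS(\Omega)$. Then $s+y\in Y(\Omega)$ maps to the origin of $Y^\circ$, so it is the origin, and $y=\tilde g(-s)$.

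Otherwise $z$ has a specialization $(V,h,v)$. The $\zeta_i$ vanish there, so $h$ does not factor through $BT$. The action gives a map $B(V\times T[p])\to Y^\circ$, which factors through a monomorphism from a quotient. In that quotient $T[p]$ embeds and does not contain the image of $V$. So we can choose $P\subset V$ such that $B(P\times T)\to Y^\circ$ is a monomorphism.

Let $S_1$ be the kernel of $P\times T\to T/S$, so that $S_1^\circ=P\times T$. By Lemma \ref{central}, $c=h|P$ corresponds to an extension $g_1$ of $g$. It is a monomorphism because $BS_1\to Y$ is one and $Y\to X$ is finite.

Proposition \ref{etale} gives a point $z_1$ of $(Y^\circ)^{BP}_c\simeq Y_1^\circ$ over $z$ at which $Y_1^\circ\to Y^\circ$ is \'etale. By \ref{transl}, this map is also \'etale at $z_1-s$. The cohomology of $Y_1$ and of $Y$ is computed from that of $Y_1^\circ$ and $Y^\circ$ by Koszul complexes on the same classes. Hence
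\[
E^0(Y_1^\circ)\otimes_{E^0(Y^\circ)}E^*(Y)\to E^*(Y_1)
\]
is bijective after localizing at $z_1-s$. So there is a unique point $y_1$ over both $y$ and $z_1-s$, and it satisfies (1).

For (2), the monomorphism $BA^\circ\to Y^\circ$ sends $s+a$ to $z$. By Theorem \ref{known}(3), the specialization of $s+a$ is given by $v$ and an embedding $V\subset A^\circ$ lifting $h$. We obtain an embedding $P\times T\subset A^\circ$ over $T/S$. On kernels it gives $S_1\subset A$, and $f|S_1\simeq g_1$ by Lemma \ref{central}.

By the naturality in that lemma, the canonical lift $BA^\circ\to(Y^\circ)^{BP}_c$ is the twist of the canonical lift $BA\to Y_1$. It sends $s+a$ to a point over $z$ with specialization $(V,\tilde h,v)$, which must be $z_1$. So the image of $a$ in $Y_1(\Omega)$ lies over $y$ and $z_1-s$, and equals $y_1$.
\end{proof}

\begin{theorem}\label{points}
Every $x\in X(\Omega)$ equals $f(a)$ for a toral group $A$, a monomorphism $f\colon BA\to X$, and a faithful $a\in BA(\Omega)$. The triple $(A,f,a)$ is unique up to unique isomorphism, and $X^{BA}_f\to X$ is \'etale at $\tilde f(a)$.
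\end{theorem}
\begin{proof}
Consider triples $(S,g,y)$, where $g\colon BS\to X$ is a monomorphism and $y$ is a point of $X^{BS}_g$ over $x$, with the following two properties.
\begin{itemize}
\item The map $X^{BS}_g\to X$ is \'etale at $y$.
\item Whenever $f\colon BA\to X$ is a monomorphism and $f(a)=x$, there is an embedding $S\subset A$ with $f|S\simeq g$ and $\tilde f(a)=y$.
\end{itemize}
The trivial group gives such a triple. Ranks are bounded by Lemma \ref{mono}, so we may choose one for which the divisible part of $S$ has maximal rank.

Apply Lemma \ref{step} repeatedly; it preserves both properties. Suppose that the process never stops. The union of the resulting groups $S_k$ is an abelian $p$-group of finite rank, so it is toral, and its divisible part is larger than that of $S$. By Proposition \ref{stable}, its centralizer agrees with that of $S_k$ for all large $k$. The points $y_k$ and the embeddings $S_k\subset A$ are compatible, so the union gives another triple with both properties. This contradicts maximality.

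We therefore reach a triple with $y=\tilde g(b)$, and so $x=g(b)$. Let $f(a)=x$ and take $S\subset A$ as above. The map $\tilde f$ is $BS$-equivariant and finite, and $\tilde f(a)=\tilde f(b)$. So $\tilde f(a-b)$ is the origin, and $a=b$. If $a$ is faithful, this forces $S=A$.

The point $b$ is faithful. Otherwise it would come from a proper subgroup of $S$, and the second property would embed $S$ in that subgroup. Finally, an automorphism that fixes a faithful point is the identity.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose a point $x$ with kernel $\mathfrak p$. For a monomorphism $f$, the primes of $E^0(BA)$ over $\mathfrak p$ are the kernels of the points over $x$. So Theorem \ref{points} gives existence and uniqueness, and $Y$ is admissible by Proposition \ref{stable}.

By Lemma \ref{noeth}(3), $D^*(Y)$ is the $\fa$-adic completion of the localization of $E^*(BA\times Y)$ at the point $(a,0)$. Evaluation is the action $BA\times Y\to Y$ followed by $Y\to X$. The action induces a flat base change by \ref{transl}, and it sends $(a,0)$ to $\tilde f(a)$. There $Y\to X$ is \'etale. So $E^0(X)_{\mathfrak p}\to D^0(Y)$ is a flat local map, along which $E^*(X)$ extends to $D^*(Y)$.
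\end{proof}

\section{From height $n$ to height $t$}\label{s:char}

\subsection{Recollections}
Fix $1\le t<n$ and let $I_t=(p,u_1,\dots,u_{t-1})$. Stapleton's ring $C_t^0$ is flat over $E_n^0$ and receives compatible maps from the rings $E_n^0(B\Lambda_k)$. These split the $p$-divisible group of $E_n$ as the sum of a formal group of height $t$ and $(\Q_p/\Z_p)^{n-t}$ \cite{St}. In particular, they define faithful points modulo every prime of $C_t^0$.

The spectrum $\bC=L_{K(t)}(C_t\wedge E_t)$ is even. The ring $\bC^0$ is the $I_t$-adic completion of $\pi_0(C_t\wedge E_t)$, and it is faithfully flat over $E_t^0$ \cite[\S5]{BS}. The ideals $I_t$ of $E_n^0$ and of $E_t^0$ generate the same ideal in it.

\begin{lemma}\label{flat}
The ring $\bC^0$ is flat over $E_n^0$. If $Q$ is a finite module over $E_n^0$ or over $E_t^0$, then $\bC^0\otimes Q$ is $I_t$-adically complete.
\end{lemma}
\begin{proof}
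By Landweber exactness, $\pi_0(C_t\wedge E_t)$ is flat over $E_t^0$ and over $C_t^0$, hence over $E_n^0$. Over a Noetherian ring, the adic completion of a flat module is flat, and its tensor product with a finite module is complete \cite[Tag 0912]{Stacks}.
\end{proof}

\subsection{The character isomorphism}
By Lemma \ref{mono}, the components of $\cL^{n-t}X$ are the spaces $Y=X^{BA}_f$, indexed by isomorphism classes of pairs consisting of a finite quotient $A$ of $\Z_p^{n-t}$ and a monomorphism $f$. The quotient map gives $a\colon E_n^0(BA)\to\bC^0$. As in \cite{BS}, the character map is
\[
E_n^*(X)\to E_n^*(BA\times Y)=E_n^0(BA)\otimes_{E_n^0}E_n^*(Y)\xrightarrow{\,a\,}\bC^0\otimes_{E_n^0}E_n^*(Y)\to\bC^*(Y).
\]

\begin{proof}[Proof of Theorem A]
(1) Put $R=\bC^0\otimes_{E_n^0}E_n^0(X)$. If $J_Y+J_{Y'}\ne R$, the two maps $E_n^0(X)\to\bC^0$ agree modulo some prime. They then agree modulo its preimage in $E_n^0(B\Lambda_k)$, which is the kernel of a faithful $\Omega$-point. Theorem \ref{points} gives $Y=Y'$.

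Put $R'=\bC^0\otimes_{E_n^0}E_n^0(Y)$, and let $J'\subset R'$ be the ideal of the point $\tilde f(a)$. Thus $R/J_Y=R'/J'=\bC^0$. By Theorem \ref{points}, $R\to R'$ is \'etale at every prime containing $J'$, and odd degrees are obtained by base change there. Hence for all $j$,
\[
\big(\bC^0\otimes E_n^*(X)\big)/J_Y^j\cong\big(\bC^0\otimes E_n^*(Y)\big)/J'^j.
\]
The character map is this map followed by translation by $a$. Translation is an automorphism of $\bC^0\otimes E_n^*(Y)$ that carries $J'$ to $\fa R'$. Lemmas \ref{flat} and \ref{noeth}(3) therefore identify the $J_Y$-adic completion with $\bC^*(Y)$. Applying Lemma \ref{noeth}(3) to $E_t$ identifies $\bC^*(Y)$ with $\bC^*\widehat\otimes_{E_t^*}E_t^*(Y)$.

\smallskip
(2) By the complete form of Nakayama's lemma, $E_n^*(X)$ is now finite over $E_n^*$. So $R$ is finite over $\bC^0$, and comaximality bounds the number of components.

We claim that every prime of $R$ containing $I_t$ contains some $J_Y$. The images of $E_n^0(X)$ and of the $E_n^0(B\Lambda_k)$ in its residue field are integral over the image of $E_n^0$. So they embed jointly in some $\Omega$, in which $I_t$ vanishes and $u_t$ does not. Let $(A,f,a)$ be the triple of the resulting point of $X(\Omega)$. The group $A$ is finite, because $E_n^0(BA)$ is finite over $E_n^0$. The tautological map identifies the torsion of $\G(\Omega)$ with $(\Q_p/\Z_p)^{n-t}$, so $a$ is dual to a surjection $\Z_p^{n-t}\to A$. This proves the claim.

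The finitely generated ideal $\prod J_Y$ is therefore nilpotent modulo $I_t$. The module $\bC^0\otimes E_n^*(X)$ is $I_t$-complete by Lemma \ref{flat}, so it is also $\prod J_Y$-complete \cite[Tag 090T]{Stacks}. By (1) it is isomorphic to $\prod_Y\bC^*(Y)$.

In particular, $\bC^*(Y)$ is finite over $\bC^*$. It surjects onto $\bC^0\otimes_{E_t^0}E_t^*(Y)/(I_t,\fa^j)$ for every $j$, and $\bC^0/I_t\neq0$. So $E_t^*(Y)/(I_t,\fa^j)$ has bounded dimension in each degree. Hence $\fa$ is nilpotent modulo $I_t$, and $E_t^*(Y)$ is finite over $E_t^*$. As before, $\bC^0\otimes_{E_t^0}E_t^*(Y)$ is then already $\fa$-complete.

\smallskip
(3) Let $c\colon BP\to X$ be essential and zero on $\widetilde K^0$. The ring $\bar C_1^0$ is $p$-complete and torsion free, so $\bar C_1$ is the $p$-completion of a free $K$-module. Using the coordinate projections to $K$, we see that $c$ is zero on reduced $\bar C_1^0$-cohomology.

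The map $\widetilde E_n^0(BP)\to\bar C_1^0(BP)$ is injective. Indeed, writing $[p](x)=x\langle p\rangle(x)$, it is identified with
\[
E_n^0[[x]]/\langle p\rangle(x)\to\bar C_1^0[[x]]/\langle p\rangle(x).
\]
The source is a domain that is finite over $E_n^0$. The target is free of rank $p-1$ over $\bar C_1^0$, hence nonzero and torsion free over $E_n^0$. So the kernel meets $E_n^0$ trivially and must vanish.

Thus $c$ is zero on $\widetilde E_n^0$. A surjection $\Lambda_1\to P$ followed by $c$ gives a component of $\cL^{n-t}X$ with the same ideal as the null component. The two components are different by Lemma \ref{mono}.
\end{proof}

\section{Examples and good spaces}

Call $X$ \emph{good at height $n$} if $K(n)^*(X)$ is concentrated in even degrees. When $K(n)^*(X)$ is finite dimensional, this says that $E_n^*(X)$ is even and free, as in \cite{BS}.

\begin{corollary}\label{good}
Let $X$ be admissible and good at height $n$, and let $1\le t\le n$. Let $f\colon BA\to X$ be a monomorphism, where $A$ is the product of a torus and a finite group with at most $n-t$ generators. Then $Y=X^{BA}_f$ is good at height $t$.
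\end{corollary}
\begin{proof}
Put $F=E_n/I_t$. Nakayama's lemma, applied successively to $u_{n-1},\dots,u_t$, shows that $F^*(X)$ is even.

Let $\Omega$ be any field as in \ref{transl} over which the formal group has height $t$. Then $\G(\Omega)$ has infinite rank and torsion subgroup $(\Q_p/\Z_p)^{n-t}$, so there is a faithful $a\in BA(\Omega)$. By Theorem \ref{points} and the five lemma, $F^{\mathrm{odd}}(Y)$ vanishes at $\tilde f(a)$. By translation it vanishes at the origin of $Y(\Omega)$. For $t=n$ the origin is the closed point, and we are done.

For $t<n$ we conclude that $F^{\mathrm{odd}}(Y)/\fa^j$ is supported on the zero set of $(I_t,u_t)$. This is the unit ideal in $\bC^0$, so $(\bC/I_t)^*(Y)$ is even by Lemma \ref{noeth}(3). The spectrum $\bC/I_t$ does not depend on the regular sequence used to generate $I_t$. So it equals $\bC\wedge_{E_t}E_t/I_t$, a nonzero sum of even suspensions of $K(t)$.
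\end{proof}

\begin{example}
Suppose that a connected space maps to $BU(N)$ with a fiber of finite total mod $p$ cohomology. It is admissible by Lemma \ref{chern} and the Serre spectral sequence. This covers:
\begin{enumerate}
\item connected Borel constructions of finite $G$-CW complexes, for compact Lie groups $G$;
\item classifying spaces of $p$-compact groups and of finite loop spaces \cite{CC};
\item classifying spaces of discrete groups having a normal subgroup of finite index with finite total mod $p$ cohomology.
\end{enumerate}
\end{example}

\begin{example}
Let $G$ be a compact Lie group. For finite $A$, the components of $(BG)^{BA}$ are the classifying spaces of the centralizers of homomorphisms $A\to G$ \cite{DZ,La}. So Theorem A identifies the completion of $\bC^*\otimes_{E_n^*}E_n^*(BG)$ at a commuting tuple $(g_1,\dots,g_{n-t})$ of $p$-power order with
\[
\bC^*\,\widehat\otimes_{E_t^*}\,E_t^*\big(BC_G(g_1,\dots,g_{n-t})\big).
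\]
Now let $H\subset G$ be a closed abelian subgroup such that $\pi_0H$ is a $p$-group of rank $h<n$. The $p$-power torsion of $H$ is a dense toral subgroup. If $BG$ is good at height $n$, Corollary \ref{good} shows that $BC_G(H)$ is good at height $n-h$. In particular, centralizers of tori are good at the same height as $G$.
\end{example}

\begin{example}
Admissibility is not automatic. The $3$-connected cover $X$ of $S^3$ has $H^*X=\F_p[y]\otimes\Lambda(\beta y)$, and $y$ restricts to the $p$-th power of the generator on the fiber $BS^1$ of $X\to S^3$. So $X$ is Noetherian and $B\Z/p\to BS^1\to X$ is essential. However, $X$ is rationally acyclic, so $\widetilde K^0(X)$ restricts to zero on $BS^1$. By Theorem A(3), the character isomorphism fails for $X$ for all $1\le t<n$.
\end{example}

\end{document}
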